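# Truthful Mechanisms for Fisher Markets: Nash Social Welfare beyond the $1/e$ Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

We study truthful allocation of divisible goods without money, measured against the competitive equilibrium of the Fisher market. The Partial Allocation mechanism of Cole, Gkatzelis and Goel (2013) gives every buyer a $1/e\approx0.368$ fraction of her equilibrium utility. To our knowledge, $1/e$ has also remained the best truthful ratio for Nash social welfare. We give a truthful mechanism for linear utilities that obtains an $e^{-4/5}\approx0.449$ fraction of the optimal Nash social welfare, for arbitrary budgets and any number of buyers. We also determine the best guarantee for individual buyers with concave homogeneous utilities: it is exactly $1/e$, which closes the gap between $1/e$ and $1/2$ left by Cole, Gkatzelis and Goel. For linear utilities we lower their impossibility bound from $1/2$ to $0.433$.

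## 1 Introduction

The competitive equilibrium is a standard answer to the question of how to share resources: it is efficient, it respects entitlements, and it maximizes the Nash social welfare. Computing it requires the participants' preferences, however, and they may gain by misstating them. When money cannot change hands, one way to discourage this is to withhold part of the goods. The question is how much must be withheld.

**Linear Fisher Markets:** There are $n$ buyers and $m$ divisible goods, each in unit supply. Buyer $i$ has a publicly known budget $B_i>0$ of artificial currency, with $\sum_iB_i=1$, and a private utility function $u_i(y_i)=\sum_ja_{ij}y_{ij}$. The Nash social welfare of an allocation is $\mathrm{NSW}(y)=\prod_iu_i(y_i)^{B_i}$. It is maximized at the market equilibrium [9], whose utilities we denote by $u_i^*$.

**Truthful Mechanisms:** A mechanism maps reported utilities to an allocation, possibly leaving some goods unallocated. It is truthful if no buyer ever gains by a false report. It has *welfare ratio* $\rho$ if it always achieves $\rho$ times the optimal Nash social welfare. It has *individual ratio* $\rho$ if every buyer $i$ always gets utility at least $\rho u_i^*$, which is the stronger requirement.

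**Partial Allocation:** The mechanism of Cole, Gkatzelis and Goel [7] computes the market equilibrium and scales down each buyer's bundle according to the harm that her presence causes the others. It is truthful and has individual ratio $1/e$ for all concave utilities that are homogeneous of degree one.

The analysis of Partial Allocation is tight for both ratios, already for identical buyers who share one good. It was also shown in [7] that no truthful mechanism has individual ratio above $1/2$ as $n$ grows, even for linear utilities. We know of no later improvement of either bound, and of no truthful mechanism for general linear markets with welfare ratio above $1/e$. Our first result provides one.

**Theorem 1.** *For linear Fisher markets with arbitrary budgets, there is a deterministic truthful mechanism with welfare ratio $e^{-4/5}>0.449$.*

Our second result settles the individual ratio in the general model of [7], where Partial Allocation turns out to be optimal.

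**Theorem 2.** *For every $\epsilon>0$ there are $n$ and $m$ such that no truthful mechanism for concave homogeneous utilities has individual ratio $1/e+\epsilon$. This holds with equal budgets, and even for randomized mechanisms that are truthful in expectation.*

Our third result shows that the guarantee of Theorem 1 cannot be given to each buyer separately.

**Theorem 3.** *There are $n$ and $m$ such that no truthful mechanism for linear utilities has individual ratio $0.433$. This too holds with equal budgets and for randomized mechanisms.*

We do not determine the optimal constants for linear utilities.

**Open Problem:** What is the best welfare ratio for linear utilities? Can their individual ratio exceed $1/e$?

Our mechanism shares a theme, and some terminology, with the associated game of Kolumbus, Levy and Nisan [13]. To analyze bidding dynamics, they replace the buyers' utilities by modified ones, chosen so that a single concave potential governs the market. Their modified utility charges a buyer for the harm she does when the other bids are held fixed. We use the freedom to modify utilities as a design tool. We choose new associated utilities under which this harm, together with a fee, is never below $1/5$ on a logarithmic scale. A charge that every buyer is certain to pay can be refunded to all of them without affecting incentives, and the refund is the factor $e^{1/5}$ that we gain.

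Section 2 fixes the model. Section 3 constructs the associated market, and Section 4 turns it into a mechanism. Section 5 contains the key lemma, on the effect of removing one buyer, and Section 6 completes the argument for Theorem 1. Section 7 treats the two impossibility results, and Section 8 concludes. The main text explains the ideas, and the appendices contain the full proofs.

### 1.1 Further Related Work

Partial Allocation applies the Vickrey–Clarke–Groves principle [11] to logarithms of utilities, with discarded goods in the role of payments. We take this device from [7]. That paper also gives a mechanism for linear utilities that performs well when all equilibrium prices are large relative to a single budget. Abebe, Cole, Gkatzelis and Hartline [1] adapt Partial Allocation to one-sided matching. Truthful division between two buyers has been studied for the sum of utilities [6, 12]. For Leontief utilities, Dominant Resource Fairness [10] is truthful but follows a different benchmark.

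Two further ideas in our construction have precedents in mechanism design with money. Refunding a guaranteed part of the VCG payments goes back to Bailey [2] and Cavallo [5]. Optimizing exactly over a suitably modified concave objective underlies the convex rounding of Dughmi, Roughgarden and Yan [8]. What is new here is a modification that forces a positive minimum charge at no cost in the welfare analysis.

Another line of work gives up truthfulness and evaluates Nash equilibria. Brânzei, Gkatzelis and Mehta [4] show that the equilibria of the trading post game approximate Nash social welfare within a factor of $2$. Plaut [15] studies Nash implementation for bandwidth allocation. These guarantees assume that the buyers reach an equilibrium, whereas ours hold in dominant strategies.

The potential used in [13] is Shmyrev's objective [16], which Birnbaum, Devanur and Xiao [3] connected to proportional response dynamics. None of these three works concerns truthfulness.

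## 2 Model and Preliminaries

**Allocations and utilities:** An allocation is a matrix $y\ge0$ with $\sum_iy_{ij}\le1$ for every good $j$. A linear utility is a nonzero vector $a_i\in\mathbb R^m_{\ge0}$. Only Theorem 2 uses the larger class of nondecreasing concave utilities with $u_i(\lambda y_i)=\lambda u_i(y_i)$ for $\lambda\ge0$. In both classes, $u_i^*$ is the utility of buyer $i$ in an allocation that maximizes Nash social welfare. These utilities are unique, by strict concavity of the logarithm.

**Market equilibrium:** For linear utilities, we use the following consequence of the Eisenberg–Gale program [9]. The equilibrium prices are $p_j^*=\max_iB_ia_{ij}/u_i^*$. Every good of positive price is fully sold, and only to buyers attaining this maximum. Every buyer spends exactly her budget.

**Definition 1 (Truthfulness).** A mechanism $y(\cdot)$ is *truthful* if
$$u_i\big(y_i(u_i,u_{-i})\big)\ \ge\ u_i\big(y_i(u_i',u_{-i})\big)$$
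for every buyer $i$, all utilities $u_i,u_i'$ and all reports $u_{-i}$ of the others. For randomized mechanisms, this inequality and the individual ratio refer to expected utilities.

## 3 The Associated Market

In the associated game of [13], buyer $i$ splits her budget into bids $b_{ij}$, the prices are $p_j=\sum_ib_{ij}$, and her payoff is $\sum_jb_{ij}\ln a_{ij}+\sum_jp_j(1-\ln p_j)$. Let $\theta_{ij}=p_j-b_{ij}$ be the total bid of the others on good $j$. Up to terms that do not depend on her bids, this payoff equals
$$\sum_jb_{ij}\ln\frac{a_{ij}}{p_j}\ -\ \sum_j\theta_{ij}\ln\frac{p_j}{\theta_{ij}}.\tag{1}$$

The second sum measures what the others would gain if she left and they kept their bids. Per unit of her spending, it is close to $1$ on goods of which she holds a small share, and it is $0$ on goods that she holds alone. This spread explains the loss in Partial Allocation. Small buyers are charged in full, and no uniform refund is possible because a sole holder may be charged nothing.

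We therefore let each buyer have a *quota*. Holdings above the quota are partly forfeited, and raising the quota costs a fee. A buyer who depends on goods that she holds alone will pay for a high quota.

**Definition 2 (The Associated Market).** An *outcome* consists of shares $z_{ij}\ge0$ with $\sum_iz_{ij}\le1$, and quotas $t_i\ge\frac12$. The *effective bundle* of buyer $i$ and her *fee* are
$$x_{ij}=\tfrac25z_{ij}+\tfrac35\min(z_{ij},t_i),\qquad r(t_i)=\frac{(2t_i-1)(3t_i+7)}{50}.$$
Her *associated utility* is $\tilde u_i=B_i\big(\ln(a_i\cdot x_i)-r(t_i)\big)$, with $\ln0=-\infty$. The *potential* is $\Phi=\sum_i\tilde u_i$.

The fee is convex and increasing on $[\frac12,\infty)$, with $r(\frac12)=0$, $r(1)=\frac15$ and $r'(t)=(11+12t)/50$. The potential is concave. Holdings above the quota keep $2/5$ of their value, so a buyer at her quota still benefits from goods that another buyer releases. This will be essential in Section 5.

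Maximizers of the potential are supported by prices $p_j$ for the goods and premiums $\mu_{ij}$ for the quotas.

**Lemma 1.** *The potential attains its maximum. Fix a maximizer, and put $w_i=a_i\cdot x_i>0$ and $v_{ij}=B_ia_{ij}/w_i$. There are $p_j\ge0$ and $\mu_{ij}\ge0$ such that the following hold, where $b_{ij}=p_jz_{ij}$ and $M_i=\sum_j\mu_{ij}$.*

*(a) If $p_j>0$, then $\sum_iz_{ij}=1$.*

*(b) $v_{ij}\le p_j+\mu_{ij}$ and $\mu_{ij}\le\frac35v_{ij}$.*

*(c) $v_{ij}x_{ij}=b_{ij}+t_i\mu_{ij}$, and hence $\sum_jb_{ij}=B_i-t_iM_i$.*

*(d) If $z_{ij}>t_i$, then $p_j=\frac23\mu_{ij}$.*

*(e) $t_i\le1$ and $M_i\le B_ir'(t_i)$, and the second inequality is an equality if $t_i>\frac12$.*

We call $b_{ij}$ the bid of buyer $i$ on good $j$. By (c), her budget is divided between bids and premiums.

## 4 The Mechanism

**Definition 3 (The Quota Mechanism).** Given the reports:

1. Choose an outcome $(z,t)$ that maximizes $\Phi$, breaking ties by any fixed rule.
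2. For each buyer $i$, let $H_i$ be the maximum potential of the associated market without her, with the other budgets unchanged. Define her *externality* as
$$D_i=\frac1{B_i}\Big(H_i-\sum_{k\ne i}\tilde u_k(z,t)\Big).$$
3. Give buyer $i$ the bundle
$$y_i=\exp\!\big(\tfrac15-r(t_i)-D_i\big)\,x_i.\tag{2}$$

The mechanism solves $n+1$ concave programs with linear constraints. We treat their solutions as exact.

**Proposition 1.** *Reporting her true utility maximizes each buyer's utility from the bundle (2), whatever the others report.*

Up to a term that she cannot influence, $B_i$ times the logarithm of her utility is the potential, so she wants the mechanism to maximize the potential for her true values. This argument works with any constant in place of $1/5$. The difficulty is to show that the bundles (2) fit within the supply.

## 5 Removing a Single Buyer

The following lemma is the counterpart of the second sum in (1). Define
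$$\chi(z)=\frac{2(1-z)}{5-4z},$$
which decreases from $2/5$ to $0$ on $[0,1]$.

**Lemma 2.** *For every buyer $i$,*
$$\sum_jb_{ij}\,\chi(z_{ij})\ \le\ B_iD_i\ \le\ \sum_jb_{ij}.$$

For the lower bound, we remove buyer $i$, freeze the bids and quotas of the others, and divide her shares among them in proportion to their bids. Jensen's inequality then separates their gain into one term per good. The upper bound follows from the supporting prices.

**Lemma 3.** *Every buyer satisfies $r(t_i)+D_i\ge\frac15$. Consequently $y_{ij}\le z_{ij}$, and $y$ is an allocation.*

Spending on goods within the quota creates an externality at rate at least $\chi(t_i)$. Spending on goods above the quota may create none. However, it comes with proportional premiums, whose total is at most the marginal fee. The fee function is chosen so that these two effects cover $1/5$ at every quota.

## 6 Approximating the Nash Social Welfare

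It remains to check that quotas and fees do not use up the refund.

**Lemma 4.** *Under truthful reports,*
$$\sum_iB_i\ln\frac{u_i(y_i)}{u_i^*}\ \ge\ -\frac45+\sum_i\big((2t_i-1)M_i-B_ir(t_i)\big),$$
*and every term of the last sum is nonnegative.*

**Proof idea of Theorem 1:** Premiums have two opposite effects. They move the outcome away from the market equilibrium, at a total cost of at most $\sum_i(1-t_i)M_i$. They also reduce bids, and with them the bound on externalities, by $\sum_it_iM_i$. Since quotas are at least $1/2$, the second effect dominates, and the difference pays for the fees. This gives Lemma 4, which together with Proposition 1 and Lemma 3 proves the theorem.

The analysis is tight for this mechanism. Suppose that $n\ge3$ buyers with equal budgets share one good. Then $z_{i1}=1/n$, $t_i=1/2$ and $D_i=(n-1)\ln\frac n{n-1}$. Each buyer receives the fraction $e^{1/5}(1-1/n)^{n-1}$ of her equilibrium utility, which tends to $e^{-4/5}$. Partial Allocation gives her the fraction $(1-1/n)^{n-1}$.

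## 7 Guarantees for Individual Buyers

Both impossibility results use buyers who have little effect on equilibrium prices, but whose requests the mechanism cannot afford to satisfy.

**Proof idea of Theorem 2:** A distinguished buyer needs $K$ goods in equal amounts, and the equilibrium gives her all of them. We make her give up these needs one at a time. At step $k$ she needs only the first $k$ goods, and has a small additional value $1/K$ for the next one. The market is built so that she is then one of many indistinguishable buyers who want that next good, so she gets almost none of it. Truthfulness forces the mechanism to compensate her with a larger share of the first $k$ goods, by a factor of about $1+1/K$. These factors compound to $e$, and no share can exceed one.

**Proof idea of Theorem 3:** Each buyer has one favorite good and a small value for every other good. As in the bound of $1/2$ from [7], she can pretend to value a large set of goods equally, with her favorite hidden among them. This bounds her truthful utility from below. Our addition is to let the value of the other goods vary across buyers. Summing the incentive constraints along this parameter, in the manner of Myerson [14], gives an upper bound on the same utility. Comparing the two bounds gives $\rho\le(T-\ln T)/(1+T)$ for $T=7/4$.

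## 8 Conclusion

For linear utilities, truthfulness is compatible with a $0.449$ fraction of the optimal Nash social welfare. For concave homogeneous utilities, $1/e$ is the best fraction of equilibrium utility that can be promised to every buyer. For linear utilities that fraction lies between $1/e$ and $0.433$, so the welfare ratio and the individual ratio are different quantities.

Our mechanism has two limitations. First, we prove no individual ratio for it. One can be obtained by running Partial Allocation on a $\delta$ fraction of every good and the Quota Mechanism on the rest. This is truthful and has individual ratio $\delta/e$. By concavity of Nash social welfare, its welfare ratio is $\delta/e+(1-\delta)e^{-4/5}$. Second, the lower bound in Lemma 2 relies on the other buyers being able to use any goods that are released, which fails for complements. We do not know whether the welfare ratio can exceed $1/e$ for all concave homogeneous utilities.

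# Appendices

## A The Associated Market

**Proof (Lemma 1).** Lowering a quota $t_i>1$ to $1$ leaves $x_i$ unchanged and strictly lowers the fee. We may therefore search for the maximum among outcomes with all $t_i\le1$, and every maximizer has this property. These outcomes form a compact set. On it, $\Phi$ is upper semicontinuous, and it is finite when all $z_{ij}=1/n$. Hence the maximum is attained, and $w_i>0$ at every maximizer.

Replace $\min(z_{ij},t_i)$ by a new variable $s_{ij}$, with the constraints $s_{ij}\le z_{ij}$ and $s_{ij}\le t_i$. The given maximizer, with $s_{ij}=\min(z_{ij},t_i)$, is optimal for the resulting program, in which the quotas are restricted only by $t_i\ge\frac12$. All constraints are linear and the objective is differentiable at this point, so the Karush–Kuhn–Tucker conditions hold.

Let $\nu_{ij}\ge0$ and $\mu_{ij}\ge0$ be the multipliers of the two new constraints, respectively, and let $p_j\ge0$ be the multiplier of the supply constraint. The conditions for $s_{ij}$, $z_{ij}$ and $t_i$ are
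$$\tfrac35v_{ij}=\nu_{ij}+\mu_{ij},$$
$$\tfrac25v_{ij}+\nu_{ij}\le p_j,\quad\text{with equality if }z_{ij}>0,$$
$$M_i\le B_ir'(t_i),\quad\text{with equality if }t_i>\tfrac12.$$
The first two give (b), with $v_{ij}=p_j+\mu_{ij}$ whenever $z_{ij}>0$. The third completes (e). Complementary slackness gives (a).

For (c) and (d) we distinguish three cases.

- If $z_{ij}<t_i$, then $\mu_{ij}=0$ and $x_{ij}=z_{ij}$. Thus $v_{ij}x_{ij}=p_jz_{ij}$, where both sides vanish if $z_{ij}=0$.
- If $z_{ij}=t_i$, then $x_{ij}=t_i$ and $v_{ij}x_{ij}=(p_j+\mu_{ij})t_i=b_{ij}+t_i\mu_{ij}$.
- If $z_{ij}>t_i$, then $\nu_{ij}=0$, so $\mu_{ij}=\frac35v_{ij}$ and $p_j=\frac25v_{ij}$. This gives (d), and $v_{ij}x_{ij}=v_{ij}(\frac25z_{ij}+\frac35t_i)=b_{ij}+t_i\mu_{ij}$.

Summing over $j$ and using $\sum_jv_{ij}x_{ij}=B_i$ completes (c). ∎

## B The Mechanism

**Proof (Proposition 1).** Fix the reports of the others, and let $a_i$ be the true utility of buyer $i$. Let $\Phi$ be the potential formed from $a_i$ and the others' reports. The set of outcomes does not depend on the reports, and $H_i$ does not depend on her report.

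Suppose that some report of hers leads to the outcome $(z',t')$, the effective bundle $x_i'$ and the final bundle $y_i'$. By (2),
$$B_i\ln(a_i\cdot y_i')=\frac{B_i}5+B_i\big(\ln(a_i\cdot x_i')-r(t_i')\big)+\sum_{k\ne i}\tilde u_k(z',t')-H_i=\frac{B_i}5+\Phi(z',t')-H_i.$$
Both sides may equal $-\infty$. The truthful report leads to an outcome that maximizes $\Phi$, and so it maximizes her utility. ∎

## C Removing a Single Buyer

**Proof (Lemma 2).** *Lower bound.* We construct an outcome of the market without buyer $i$. All quotas stay unchanged. For $k\ne i$, put
$$z_{kj}'=\frac{z_{kj}}{1-z_{ij}},\qquad\gamma_j=\frac25\cdot\frac{z_{ij}}{1-z_{ij}}\qquad\text{if }z_{ij}<1.$$
If $z_{ij}=1$, put $z_{kj}'=z_{kj}=0$ and $\gamma_j=0$. The new shares are feasible, because $\sum_{k\ne i}z_{kj}\le1-z_{ij}$.

An effective holding grows with slope at least $2/5$ in the share, and $z_{kj}\ge x_{kj}$. Therefore
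$$x_{kj}'\ \ge\ x_{kj}+\tfrac25(z_{kj}'-z_{kj})\ =\ x_{kj}+\gamma_jz_{kj}\ \ge\ (1+\gamma_j)\,x_{kj}.$$
For each $k$, the weights $v_{kj}x_{kj}/B_k=a_{kj}x_{kj}/w_k$ sum to one over $j$. By Jensen's inequality and Lemma 1(c),
$$B_k\ln\frac{a_k\cdot x_k'}{w_k}\ \ge\ \sum_jv_{kj}x_{kj}\ln(1+\gamma_j)\ \ge\ \sum_jb_{kj}\ln(1+\gamma_j).$$
By Lemma 1(a), $\sum_{k\ne i}b_{kj}=p_j(1-z_{ij})$. The fees have not changed, so summing over $k\ne i$ gives
$$B_iD_i\ \ge\ \sum_jp_j(1-z_{ij})\ln(1+\gamma_j).$$
For $z_{ij}<1$, the inequality $\ln(1+\gamma)\ge2\gamma/(2+\gamma)$, valid for $\gamma\ge0$, gives
$$\ln(1+\gamma_j)\ \ge\ \frac{2z_{ij}}{5-4z_{ij}}.$$
Hence the $j$-th term is at least $b_{ij}\chi(z_{ij})$. This also holds when $z_{ij}=1$, since $\chi(1)=0$.

*Upper bound.* Let $(z',t')$ be any outcome of the market without buyer $i$, and fix $k\ne i$. Write
$$v_{kj}x_{kj}'=\tfrac25v_{kj}z_{kj}'+\big(\tfrac35v_{kj}-\mu_{kj}\big)\min(z_{kj}',t_k')+\mu_{kj}\min(z_{kj}',t_k').$$
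By Lemma 1(b) all three coefficients are nonnegative, and
$$v_{kj}x_{kj}'\ \le\ (v_{kj}-\mu_{kj})z_{kj}'+\mu_{kj}t_k'\ \le\ p_jz_{kj}'+\mu_{kj}t_k'.$$
Using $\ln s\le s-1$ and then Lemma 1(c),
$$B_k\ln\frac{a_k\cdot x_k'}{w_k}\ \le\ \sum_jv_{kj}x_{kj}'-B_k\ \le\ p\cdot z_k'-p\cdot z_k+M_k(t_k'-t_k).$$
Next, Lemma 1(e) and convexity of $r$ give
$$M_k(t_k'-t_k)\ \le\ B_kr'(t_k)(t_k'-t_k)\ \le\ B_k\big(r(t_k')-r(t_k)\big).$$
Here the first step is an equality if $t_k>\frac12$, and it uses $t_k'\ge t_k$ if $t_k=\frac12$.

It follows that $\tilde u_k(z',t')-\tilde u_k(z,t)\le p\cdot z_k'-p\cdot z_k$. Summing over $k\ne i$ and using Lemma 1(a),
$$B_iD_i\ \le\ \sum_jp_j-\sum_{k\ne i}p\cdot z_k\ =\ \sum_jb_{ij}.\qquad∎$$

**Proof (Lemma 3).** Write $t=t_i\in[\frac12,1]$. If $z_{ij}>t$, then $b_{ij}\le p_j=\frac23\mu_{ij}$ by Lemma 1(d). Hence, by Lemma 1(c) and (e),
$$\sum_{j:\,z_{ij}\le t}b_{ij}\ \ge\ B_i-tM_i-\tfrac23M_i\ \ge\ B_i\Big(1-\big(t+\tfrac23\big)r'(t)\Big).$$
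The function $\chi$ is nonnegative and decreasing on $[0,1]$, so Lemma 2 gives
$$D_i\ \ge\ \chi(t)\Big(1-\big(t+\tfrac23\big)r'(t)\Big)=(1-t)\,\frac{256-114t-72t^2}{150\,(5-4t)}.$$
On the other hand,
$$\frac15-r(t)=\frac{(1-t)(17+6t)}{50}=(1-t)\,\frac{255-114t-72t^2}{150\,(5-4t)}.$$
Subtracting, we obtain
$$r(t)+D_i-\frac15\ \ge\ \frac{1-t}{150\,(5-4t)}\ \ge\ 0.$$
The factor in (2) is therefore at most one. Thus $y_{ij}\le x_{ij}\le z_{ij}$ and $\sum_iy_{ij}\le1$. ∎

## D Approximating the Nash Social Welfare

**Proof (Lemma 4).** Let $x^*$ be an equilibrium allocation of the original market. Using $\ln s\le s-1$, Lemma 1(b) and $x_{ij}^*\le1$,
$$B_i\ln\frac{u_i^*}{w_i}\ \le\ \sum_jv_{ij}x_{ij}^*-B_i\ \le\ p\cdot x_i^*+M_i-B_i.$$
By Lemma 1(a) and (c), $\sum_ip\cdot x_i^*\le\sum_jp_j=\sum_i(B_i-t_iM_i)$. Therefore
$$\sum_iB_i\ln\frac{u_i^*}{w_i}\ \le\ \sum_i(1-t_i)M_i.\tag{3}$$
By (2), the upper bound of Lemma 2, and Lemma 1(c),
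$$B_i\ln\frac{u_i(y_i)}{w_i}=\frac{B_i}5-B_ir(t_i)-B_iD_i\ \ge\ -\frac45B_i-B_ir(t_i)+t_iM_i.\tag{4}$$
Summing (4) over the buyers and subtracting (3) gives the stated inequality, since $\sum_iB_i=1$.

If $t_i=\frac12$, the term $(2t_i-1)M_i-B_ir(t_i)$ is zero. If $t_i>\frac12$, then $M_i=B_ir'(t_i)$. Convexity and $r(\frac12)=0$ give $r(t_i)\le(t_i-\frac12)r'(t_i)$, so the term is nonnegative. ∎

**Proof (Theorem 1).** By Lemma 3, the Quota Mechanism returns an allocation for every profile of reports. It is truthful by Proposition 1. By Lemma 4, $\mathrm{NSW}(y)\ge e^{-4/5}\prod_i(u_i^*)^{B_i}$. ∎

## E Guarantees for Individual Buyers

In this appendix all budgets are equal, and we rescale them to $1$.

### E.1 Concave homogeneous utilities

**Proof (Theorem 2).** Fix integers $K,d\ge2$.

*The market.* We define structures $\mathcal T_1,\dots,\mathcal T_K$. In $\mathcal T_k$, one buyer is the *head* and every good has exactly one *owner*. The head owns $k$ goods and has no utility function yet. Ownership is only a label used in the proof.

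The structure $\mathcal T_1$ has one buyer, who is its head and owns its single good. We call this good her *base good*.

For $k<K$, the structure $\mathcal T_{k+1}$ consists of $d$ disjoint copies of $\mathcal T_k$ and one new good $g$. The head of the first copy becomes the head of $\mathcal T_{k+1}$ and the owner of $g$. The head of each other copy, whose own goods are $h_1,\dots,h_k$, receives the utility function
$$\min(y_{h_1},\dots,y_{h_k})+\frac{y_g}K.$$

We use the buyers and goods of $\mathcal T_K$, so $n=d^{K-1}$. We call its head the *root*, and list her goods as $g_1,\dots,g_K$ in the order in which they were added. Define
$$u^{(k)}(y)=\min_{j\le k}y_{g_j}+\frac{y_{g_{k+1}}}K\quad(1\le k<K),\qquad u^{(K)}(y)=\min_{j\le K}y_{g_j}.$$
Let $P_k$ be the profile in which the root reports $u^{(k)}$ and everyone else reports the utility assigned above. All these utilities are nondecreasing, concave and homogeneous.

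*The benchmark.* We claim that every buyer has $u_i^*=1$ in $P_K$. Give each good that is not a base good the price $1/K$. Give the base good of a buyer who owns $k$ goods the price $1-(k-1)/K$. The goods owned by each buyer then have total price $1$.

Consequently, every utility function in $P_K$ satisfies $u_i(y_i)\le p\cdot y_i$, and every allocation satisfies $\sum_iu_i(y_i)\le\sum_jp_j=n$. Giving each good to its owner gives every buyer utility $1$. By the AM–GM inequality this maximizes Nash social welfare, which proves the claim.

*Symmetry.* Consider a mechanism that is truthful in expectation and has individual ratio $\rho$. Modify it as follows: relabel the buyers and the goods by uniformly random permutations, run the mechanism, and undo the relabeling. The new mechanism has the same two properties. In addition, any relabeling that preserves a profile also preserves the distribution of its allocation.

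Let $Y^k$ be the root's random bundle under the new mechanism in $P_k$. For $k<K$, consider the copy of $\mathcal T_{k+1}$ that contains the root. In $P_k$, the heads of its $d$ copies of $\mathcal T_k$ have utilities of the same form, and nobody outside this copy of $\mathcal T_{k+1}$ values its goods. Exchanging any two of the $d$ copies therefore preserves $P_k$ and fixes the good $g_{k+1}$. The $d$ heads thus receive equal expected shares of that good, so
$$\mathbb E\big[Y^k_{g_{k+1}}\big]\le\frac1d.$$

*Incentives.* Put $F_k=\mathbb E\big[\min_{j\le k}Y^k_{g_j}\big]$. A root whose true utility is $u^{(k)}$ could report $u^{(k+1)}$. Hence, for $k<K$,
$$F_k+\frac1{dK}\ \ge\ \mathbb E\big[u^{(k)}(Y^k)\big]\ \ge\ \mathbb E\big[u^{(k)}(Y^{k+1})\big]\ \ge\ \Big(1+\frac1K\Big)F_{k+1}.$$
Equivalently, $F_{k+1}-\frac1d\le\big(F_k-\frac1d\big)\big/\big(1+\frac1K\big)$. We have $F_1\le1$, and the individual ratio in $P_K$ gives $F_K\ge\rho$. Therefore
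$$\rho\ \le\ \Big(1+\frac1K\Big)^{-(K-1)}+\frac1d.$$
The right-hand side is below $1/e+\epsilon$ for large $K$ and $d$. ∎

### E.2 Linear utilities

**Proof (Theorem 3).** With linear utilities, a randomized mechanism can be replaced by its expected allocation. We therefore consider a deterministic truthful mechanism with individual ratio $\rho$.

*The market.* Let $T=7/4$ and fix an integer $L\ge1$. Put $\tau_\ell=1+\ell(T-1)/L$ for $0\le\ell\le L$. Put $\Delta_0=1$ and $\Delta_\ell=\tau_\ell-\tau_{\ell-1}$ for $\ell\ge1$, so that $\sum_\ell\Delta_\ell=T$. Let $\sigma$ be a random variable that equals $\tau_\ell$ with probability $\Delta_\ell/T$, and let $c=\mathbb E[1-1/\sigma]>0$.

There are $n\ge3$ buyers. Put $Q=n^2$, and let there be $m=Q(\lceil cn\rceil+2)$ goods. Each buyer $i$ independently draws $\sigma_i$, distributed as $\sigma$, and an independent uniformly random *favorite* good $g_i$. Her values are
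$$a_{ij}=\frac{\sigma_i}Q+\mathbf 1[j=g_i].$$

*An upper bound on truthful utility.* Let $q_i(\tau)=\mathbb E\big[\frac1Q\sum_jy_{ij}\mid\sigma_i=\tau\big]$. Feasibility gives $\sum_i\mathbb E[q_i(\sigma_i)]\le m/Q$. So some buyer, say buyer $1$, satisfies
$$\mathbb E[q_1(\sigma_1)]\ \le\ \frac m{nQ}\ \le\ c+\frac3n.$$
Her expected utility given $\sigma_1=\tau$ is $U(\tau)=\mathbb E[y_{1g_1}\mid\sigma_1=\tau]+\tau q_1(\tau)$. In particular, $U(\tau_0)\le1+q_1(\tau_0)$.

With parameter $\tau_{\ell-1}$, she could report $\tau_\ell$ and the same favorite. Hence $U(\tau_{\ell-1})\ge U(\tau_\ell)-\Delta_\ell\,q_1(\tau_\ell)$. Summing over $\ell$,
$$U(T)\ \le\ 1+\sum_{\ell=0}^L\Delta_\ell\,q_1(\tau_\ell)\ \le\ 1+T\Big(c+\frac3n\Big).\tag{5}$$

*A deviation.* When $\sigma_1=T$, buyer $1$ can choose a uniformly random set $S$ of $Q$ goods containing $g_1$, and report value $1$ on $S$ and $0$ elsewhere. Let $y_1$ be the bundle she then receives. From now on, $u_k^*$ denotes the equilibrium utilities of this reported profile.

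The individual ratio gives $\sum_{j\in S}y_{1j}\ge\rho u_1^*$. Conditioned on the reported profile, $g_1$ is uniform in $S$. So $\mathbb E[y_{1g_1}]=\frac1Q\mathbb E\big[\sum_{j\in S}y_{1j}\big]$, and truthfulness gives
$$U(T)\ \ge\ (1+T)\,\rho\,\frac{\mathbb E[u_1^*]}Q.\tag{6}$$

*Claim.* Let $Z=\frac1{cn}\sum_{k\ge2}(1-1/\sigma_k)$. If $g_2,\dots,g_n$ are distinct, then $u_1^*\ge\min\{Q-n,\ Q/Z\}$, where $Q/0=\infty$.

*Proof of the claim.* Call $a_{kj}/u_k^*$ the *offer* of buyer $k$ for good $j$, using the reported values. In equilibrium, the price of a good is its highest offer, and only buyers making that offer receive it. Call a good *ordinary* if it is none of $g_2,\dots,g_n$. Let
$$\pi=\max_{k\ge2}\frac{\sigma_k}{Qu_k^*}>0.$$
This is the highest offer of the buyers $k\ge2$ for any ordinary good.

If $1/u_1^*>\pi$, buyer $1$ receives all ordinary goods in $S$, and $u_1^*\ge Q-n$. Otherwise $u_1^*\ge1/\pi$, and we are done if $Q\pi\le1$. So assume that $1/u_1^*\le\pi$ and $Q\pi>1$. Then every offer is at most $\pi$, except possibly the offer of a buyer $k\ge2$ for her own favorite.

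There are at least $m-Q-n\ge Qcn$ ordinary goods outside $S$. Each has price $\pi$ and is bought only by buyers $k\ge2$. A buyer $k$ who buys part of one has $1/u_k^*=Q\pi/\sigma_k$, and her offer for $g_k$ is larger than this number. That number exceeds $\pi$, because $Q>T$, and it exceeds $1/\sigma_k$, because $Q\pi>1$.

Since the favorites are distinct, she buys all of $g_k$, at a price above $1/\sigma_k$. She therefore spends at most $1-1/\sigma_k$ on ordinary goods. Summing over the buyers,
$$\pi\,Qcn\ \le\ \sum_{k\ge2}\Big(1-\frac1{\sigma_k}\Big)=cn\,Z.$$
Thus $u_1^*\ge1/\pi\ge Q/Z$, which proves the claim.

*Passing to the limit.* Keep $L$ fixed and let $n\to\infty$. The probability that two favorites coincide is at most $n^2/m\to0$. By the law of large numbers, $Z\to1$ in probability. The claim therefore gives $\mathbb E[u_1^*]/Q\ge1-o(1)$. Combining (5) and (6),
$$\rho\ \le\ \frac{1+Tc}{1+T}+o(1),$$
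where the error term does not depend on the mechanism. Finally, as $L\to\infty$,
$$Tc=\sum_{\ell=1}^L\Delta_\ell\Big(1-\frac1{\tau_\ell}\Big)\ \longrightarrow\ \int_1^T\Big(1-\frac1\tau\Big)\,d\tau=T-1-\ln T.$$
For $T=7/4$ we have $(T-\ln T)/(1+T)<0.4329$. Choosing first $L$ and then $n$ large enough gives $\rho<0.433$. ∎
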